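\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}

\begin{document}

\title{Monitored Recurrence of Quantum Walks with General Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monitored return to the origin is studied for homogeneous coined quantum walks. For the three-state walk on a line we obtain the Polya number for every unitary coin, as an elementary function of the coin and of the roots of one sextic polynomial. We then determine which coin states return with certainty. For arbitrary steps in any dimension and almost every coin, these are only the states which do not move in the first step, with one exception: walks on a line which drift in one direction and cannot jump over a site in that direction. The exception yields open sets of coins with certain return and no resting state. For nearest-neighbour walks on $\Z^d$ and for Wigner walks we settle the question for every coin.
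\end{abstract}

\section{Introduction}

A coined quantum walk \cite{aharonov,meyer} describes a particle on a lattice whose motion is controlled by an internal degree of freedom. Return to the starting point is a natural problem on which to compare it with a random walk. In the classical case Polya \cite{polya} showed that the simple walk returns with certainty only in one and two dimensions. In the quantum case the answer depends on how the return is detected. One can restart the walk after each measurement \cite{sjk}, or test the origin after every step of a single run. Both schemes have been realized optically \cite{nitsche}. The theory of the second, monitored, scheme was developed in \cite{gvww,bgvw}. The latter paper covers two-state walks on a line and also treats several two-dimensional walks numerically.

On a line, monitored return is closely related to absorption at a boundary. Absorption probabilities are known for two-state coins \cite{ambainis,bach,kuklinski,ammara} and for the three-state Grover coin \cite{wang,kuklinski}. The work closest to ours is that of \v Stefa\v n\'ak \cite{stefanak}, who found the Polya number for a one-parameter family of three-state coins. First detection with restart was recently studied for the same family \cite{das}. In this family exactly one coin state returns with certainty, because it never leaves the origin. Three problems were left open in \cite{stefanak}. The first is the extension to an arbitrary $3\times3$ coin, which appeared intractable. The second is whether certain return can occur without a resting state, for instance in Wigner walks \cite{miyazaki} with half-integer spin. The third is whether it occurs for the two-dimensional Grover walk and its extensions.

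We solve all three problems. The Polya number of any three-state walk reduces to the integral of a rational function over at most three arcs, which we evaluate. Next we classify the states which return with certainty, for any finite list of steps in $\Z^d$ and almost every coin. Such a state can leave the origin only through a drift mechanism, the quantum counterpart of the special behaviour of left- and right-continuous random walks \cite{spitzer}. Since the usual models have non-generic coins, we also treat all nearest-neighbour walks on $\Z^d$ and all Wigner walks. Our main tool is to continue a vanishing condition from real to complex momenta. This idea is borrowed from the theory of embedded eigenvalues of periodic operators \cite{kuchment}.

Section~\ref{sec2} introduces the model and derives a criterion for certain return. Section~\ref{sec3} solves the three-state walk. Generic coins are the subject of Section~\ref{sec4}, and nearest-neighbour and Wigner walks of Section~\ref{sec5}. Section~\ref{sec6} discusses what remains open.

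\section{Monitored site recurrence and the escape probability}
\label{sec2}

Let the coin space have the basis $\ket{j}$, $j=1,\dots,N$, and assign a step $v_j\in\Z^d$ to each basis state. Steps may be repeated. The evolution operator is
$$
U=S\,(I\otimes C),\qquad S\ket{y}\ket{j}=\ket{y+v_j}\ket{j},
$$
with a unitary coin $C$. We denote the projector onto the origin by $\Pi_0$ and identify its range with the coin space. A step followed by a negative test is described by $\tilde U=(I-\Pi_0)U$. The first return amplitudes and their generating function are
$$
a_n=\Pi_0U\tilde U^{n-1}\Pi_0,\qquad a(z)=\sum_{n\ge1}a_nz^n .
$$
It is shown in \cite{bgvw} that, for $|z|<1$,
\begin{equation}
\label{renewal}
\|a(z)\|\le1,\qquad \mu(z)=\Pi_0(I-zU)^{-1}\Pi_0=(I-a(z))^{-1},
\end{equation}
and that the Polya number of a normalized coin state $\psi$ is
\begin{equation}
\label{polya}
P(\psi)=\sum_{n\ge1}\|a_n\psi\|^2=\int_0^{2\pi}\|a(e^{it})\psi\|^2\,\frac{dt}{2\pi}.
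\end{equation}
We call $\psi$ recurrent if $P(\psi)=1$. As $P$ is a quadratic form bounded by one, the recurrent states are the unit vectors of a subspace $\Rc$. Let $\Hc_0$ be the span of the resting states, those with $v_j=0$. Then $C^{-1}\Hc_0\subset\Rc$, because these states are detected after one step. We call them trivial.

We use two classical facts about boundary values \cite{koosis}. By Fatou's theorem, a bounded holomorphic function on the disc has radial limits almost everywhere, and the Poisson integral of a finite measure tends radially, almost everywhere, to the density of its absolutely continuous part. By the boundary uniqueness theorem, a function which is holomorphic and bounded on one side of an arc vanishes identically if its radial limits vanish on a set of positive measure.

We pass to the Fourier picture by replacing $\ket{y}$ with $x^y=x_1^{y_1}\cdots x_d^{y_d}$, where $x=e^{ik}$ lies on the torus $\T^d$. Then $U$ becomes
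$$
U(x)=D(x)C,\qquad D(x)={\rm diag}(x^{v_1},\dots,x^{v_N}).
$$
Put $\Psi(x,z)=\sum_{n\ge0}z^n(\tilde U^n\psi)(x)$. Summing the relations $\tilde U^n\psi=U\tilde U^{n-1}\psi-a_n\psi$ gives
\begin{equation}
\label{source}
(I-zU(x))\Psi(x,z)=\phi(z),\qquad \phi(z)=(I-a(z))\psi .
\end{equation}
The function $\phi$ is bounded and holomorphic in the disc.

The number of distinct eigenvalues of $U(e^{ik})$ is maximal outside the zero set of a nonzero trigonometric polynomial. There the eigenvalues $\lambda=e^{i\omega(k)}$ and their spectral projectors $E$ are locally analytic, and they extend holomorphically to nearby complex $x$. We call such a local branch a band. Its group velocity is $\nabla\omega$. A band is flat if $\omega$ is constant, and dispersive otherwise. The value of a flat band is an eigenvalue of $U(x)$ for all $x$, so there are finitely many such values.

From (\ref{renewal}) we have, as in \cite{bgvw},
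$$
I-a^\dagger a=(I-a)^\dagger(\mu+\mu^\dagger-I)(I-a),\qquad
\mu+\mu^\dagger-I=\int\frac{d^dk}{(2\pi)^d}\sum_{\rm bands}\frac{1-|z|^2}{|z-e^{-i\omega}|^2}\,E .
$$
The second expression is a Poisson integral. Flat bands contribute atoms to the underlying measure. Dispersive bands contribute an absolutely continuous part, since $\nabla\omega\ne0$ almost everywhere on them. Taking radial limits and using (\ref{polya}), we obtain the escape probability
\begin{equation}
\label{escape}
1-P(\psi)=\int\frac{d^dk}{(2\pi)^d}\sum_{\rm dispersive}\bigl\|E(e^{ik})\,\phi(e^{-i\omega(k)})\bigr\|^2 .
\end{equation}

Consider a point $k_0$ of a band where $\nabla\omega\neq0$, say $\partial_1\omega\ne0$. Near this point $z=1/\lambda(x)$ and $k'=(k_2,\dots,k_d)$ are holomorphic coordinates, in which the torus is given by $|z|=1$ and real $k'$. If $\psi$ is recurrent, then (\ref{escape}) shows that for almost every real $k'$ the bounded function $z\mapsto E\phi$ has zero boundary values almost everywhere on an arc. It therefore vanishes for $|z|<1$, and by holomorphy in $k'$ it does so for complex $k'$ as well. Conversely, if $E\phi$ vanishes for $|z|<1$ near all such points, then its radial limits vanish and (\ref{escape}) is zero. Hence \emph{$\psi$ is recurrent if and only if, near every point of every band where $\nabla\omega\neq0$,}
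\begin{equation}
\label{criterion}
E(x)\,\phi\bigl(1/\lambda(x)\bigr)=0\qquad\text{whenever }|\lambda(x)|>1 .
\end{equation}

\section{Site recurrence of a three-state walk with an arbitrary coin}
\label{sec3}

Let the states $\ket R,\ket S,\ket L$ have the steps $1,0,-1$, and let $C\in U(3)$. A global phase does not affect $P$, so we assume $\det C=1$. We write $c=C_{SS}$.

A walker which enters a site in the state $j$, rests for any number of steps and leaves in the state $i$ is described by the generating function
$$
M_{ij}(z)=zC_{ij}+\frac{z^2C_{iS}C_{Sj}}{1-cz},\qquad i,j\in\{R,L\}.
$$
The $2\times2$ matrix $M$ is unitary for $|z|=1$, $cz\ne1$. Indeed, complete $\xi\in\C^2$ by the resting component $\xi_S=z\sum_jC_{Sj}\xi_j/(1-cz)$. Then the unitary matrix $zC$ maps $(\xi,\xi_S)$ to $(M\xi,\xi_S)$. With $\delta=\det M$, we thus have on the unit circle
\begin{equation}
\label{unitary}
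|\delta|=1,\qquad M_{RL}=-\delta\,\overline{M_{LR}} .
\end{equation}
Each cofactor of $C$ is the complex conjugate of the corresponding entry, which gives
\begin{equation}
\label{entries}
M_{LR}=\frac{z\,(C_{LR}+\overline{C_{RL}}\,z)}{1-cz},\qquad
1-\delta=\frac{p(z)}{1-cz},\qquad p(z)=1-cz-\bar cz^2+z^3 .
\end{equation}

Let $f_R(z)$ generate the first arrival amplitudes from $\ket1\ket R$ to $\ket0\ket L$, and $f_L(z)$ those from $\ket{-1}\ket L$ to $\ket0\ket R$. The walker cannot cross the origin undetected, so
\begin{equation}
\label{a3}
a(z)=z\bigl(\ketbra SS+f_R\ketbra LR+f_L\ketbra RL\bigr)C .
\end{equation}
In particular, $f_R$ and $f_L$ are bounded in the disc. As usual in absorption problems \cite{ambainis,kuklinski}, we split a path at its visits to the site $1$ and find
$$
f_R=M_{LR}+\frac{M_{LL}\,f_R\,M_{RR}}{1-M_{RL}f_R},
\qquad\text{i.e.}\qquad M_{RL}f_R^2-(1-\delta)f_R+M_{LR}=0 .
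$$
The same holds with $R$ and $L$ exchanged. If $C_{LR}=C_{RL}=0$, then $M$ is diagonal and $f_R=f_L=0$. We set this case aside.

Both $M_{RL}f_R$ and $M_{LR}f_L$ solve the equation
\begin{equation}
\label{quad}
X^2-(1-\delta)X+M_{LR}M_{RL}=0 .
\end{equation}
Both vanish at $z=0$, where the roots are $0$ and $1$. Hence they coincide, and (\ref{unitary}) gives $|f_R|=|f_L|$ almost everywhere on the circle. By (\ref{polya}) and (\ref{a3}), only one integral is needed, namely
$$
Q=\int_0^{2\pi}|g(e^{it})|\,\frac{dt}{2\pi},\qquad g=f_Rf_L .
$$

Solving (\ref{quad}) would introduce the square root of a sextic polynomial. This can be avoided. Since $g=X^2/(M_{LR}M_{RL})$, equations (\ref{quad}) and (\ref{unitary}) imply that on the circle
$$
g+\frac1g+2=\frac{(1-\delta)^2}{M_{LR}M_{RL}}=4h,\qquad h=\frac{|1-\delta|^2}{4|M_{LR}|^2}\ge0 .
$$
Where $h\ge1$, the number $g$ is real and positive. Where $h<1$, we have $|g|=1$ and ${\rm Re}\,g=2h-1$. In both cases
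$$
|g|-{\rm Re}\,g=2\max(1-h,0).
$$
But $g$ is bounded and holomorphic in the disc with $g(0)=0$, so ${\rm Re}\,g$ has zero mean on the circle. Inserting (\ref{entries}), we arrive at our first result. \emph{For every three-state coin, normalized by $\det C=1$, the Polya number is}
\begin{equation}
\label{P3}
P(\psi)=Q+(1-Q)\,|\langle S|C|\psi\rangle|^2,
\end{equation}
\emph{where $Q=0$ if $C_{LR}=C_{RL}=0$, and otherwise}
\begin{equation}
\label{Q}
Q=\frac1\pi\int_{h<1}\bigl(1-h(e^{it})\bigr)\,dt,\qquad
h(e^{it})=\frac{|1-ce^{it}-\bar ce^{2it}+e^{3it}|^2}{4\,|C_{LR}+\overline{C_{RL}}\,e^{it}|^2}.
\end{equation}

The integral is elementary. Put $m=C_{LR}C_{RL}$ and $\sigma=|C_{LR}|^2+|C_{RL}|^2$. On the circle $h$ agrees with the rational function
$$
h(z)=\frac{p(z)^2}{4z^2q(z)},\qquad q(z)=m+\sigma z+\bar mz^2 .
$$
The condition $h<1$ says that a trigonometric polynomial of degree three is negative. It defines at most three arcs $(t_r,t_r')$, whose end points solve $p^2=4z^2q$.

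Suppose that $|C_{LR}|$ and $|C_{RL}|$ are nonzero and different. The poles of $h$ in the disc then lie at $0$ and at $w=-m/\max(|C_{LR}|,|C_{RL}|)^2$. At zero we have $h=h_2z^{-2}+h_1z^{-1}+h_0+O(z)$, and the residue at $w$ is $\kappa w$, where
$$
h_2=\frac1{4m},\quad h_1=-\frac{2cm+\sigma}{4m^2},\quad
h_0=\frac{c^2-2\bar c-4\sigma h_1-4\bar mh_2}{4m},\quad
\kappa=\frac{p(w)^2}{4w^3\sqrt{\sigma^2-4|m|^2}} .
$$
As $h$ is real on the circle, its remaining poles are the mirror images of these, and
$$
h=h_0+\kappa+2\,{\rm Re}\left(\frac{h_2}{z^2}+\frac{h_1}{z}+\frac{\kappa w}{z-w}\right),\qquad |z|=1 .
$$
Integration, with the principal branch of the logarithm, yields
\begin{equation}
\label{Qclosed}
Q=\frac1\pi\sum_r\Bigl[(1-h_0-\kappa)\,t+{\rm Im}\bigl(h_2e^{-2it}+2h_1e^{-it}-2\kappa\log(1-we^{-it})\bigr)\Bigr]_{t_r}^{t_r'} .
\end{equation}
For the remaining coins the poles merge. One can then integrate (\ref{Q}) by partial fractions directly, or take a limit of (\ref{Qclosed}), since $Q$ is continuous in $C$ by dominated convergence.

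As a check, the family of \cite{stefanak} has $c=2\rho^2-1$ and $C_{LR}=C_{RL}=1-\rho^2$. Then $h=(\cos t-\rho^2)^2/(1-\rho^2)^2$, and the integration runs over $|t|<\arccos(2\rho^2-1)$. We get
$$
Q=\frac{2\rho(2\rho^2+1)\sqrt{1-\rho^2}+(1-4\rho^2)\arccos(2\rho^2-1)}{\pi(1-\rho^2)^2},
$$
in agreement with the result found there.

\section{Recurrent states of a walk with a generic coin}
\label{sec4}

We now allow arbitrary steps, not all zero. Replacing the lattice by the subgroup which they generate, we may assume that they generate $\Z^d$. For $d=1$ we write $v_{\max}=\max_jv_j$ and let $\Hc_-$ be the span of the states with $v_j<0$. If all steps are equal, the walker never returns and $\Rc=\{0\}$. We exclude this case from the derivation.

The plan is to turn (\ref{criterion}) into a linear relation among functions which make sense for non-unitary coins too. Their linear independence can be checked on a classical random walk, and analyticity carries it over to almost every unitary coin.

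For a complex matrix $A$ with $\|A\|<1$ define the holomorphic matrix function
$$
b(A)=\sum_{n\ge1}\Pi_0S\bigl[(I\otimes A)(I-\Pi_0)S\bigr]^{n-1}\Pi_0 ,
$$
so that $a(z)=z\,b(zC)\,C$. The entry $b_{ij}$ is the sum of the weights $A_{j_nj_{n-1}}\cdots A_{j_2j_1}$ of all first return paths with first step $j_1=j$ and last step $j_n=i$.

Let $Y$ be the set of pairs $(A,x)$, with $\|A\|<1$ and $x\in(\C\setminus\{0\})^d$, such that $1$ is an algebraically simple eigenvalue of $D(x)A$. Locally $Y$ is given by $\lambda(A,x)=1$, where $\lambda$ is homogeneous of degree one in $A$. Hence $Y$ is a complex manifold. Given $(A,x_0)\in Y$ and $x$ near $x_0$, let $\lambda(x)$ be the eigenvalue of $D(x)A$ close to $1$, with a holomorphic left eigenvector $\ell(x)$. We introduce the row vector
\begin{equation}
\label{eta}
\eta(x)=\ell(x)\bigl[D(x)-b\bigl(A/\lambda(x)\bigr)\bigr].
\end{equation}
If $v_j=0$, then $b_{ij}=\delta_{ij}$ and $\eta_j=0$. For a simple band of a unitary coin we have $\ell=z\ell DC$, so $\ell\phi=z\,\eta\,C\psi$, where $\eta$ belongs to the point $(zC,x)$ of $Y$. Thus (\ref{criterion}) takes the form
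\begin{equation}
\label{relation}
\sum_j\eta_j(x)\,(C\psi)_j=0 .
\end{equation}

We first find the connected components of $Y$. Consider the triples $(A,x,\ell)$ with $\|A\|<1$, $\ell\ne0$ and $\ell D(x)A=\ell$. They form an open subset $\hat Y$ of an affine bundle over the pairs $(x,\ell)$, so $\hat Y$ is a complex manifold. The fibre over $(x,\ell)$ is convex. It is nonempty exactly when $\|\ell D(x)\|>\|\ell\|$, that is,
$$
\sum_j\bigl(e^{2u\cdot v_j}-1\bigr)|\ell_j|^2>0,\qquad u=(\log|x_1|,\dots,\log|x_d|).
$$
For fixed $x$ the solutions $\ell$ form a connected set. To see this, shrink to zero the components with $u\cdot v_j\le0$, which leaves a punctured complex vector space. Solutions exist exactly when $u$ lies in the union $\Gamma$ of the half-spaces $u\cdot v_j>0$.

The projections used here are open maps with connected fibres, so the components of $\hat Y$ correspond to those of $\Gamma$. For $d\ge2$ the set $\Gamma$ is connected, because two half-spaces with non-parallel normals intersect. For $d=1$ it consists of one or two half-lines. The triples for which $1$ is a multiple eigenvalue form an analytic subset, whose removal leaves each component connected or empty. Forgetting $\ell$, we conclude that $Y$ is connected for $d\ge2$. For $d=1$ it has at most two components, $Y_+$ with $|x|>1$ and $Y_-$ with $|x|<1$. The first requires $v_{\max}\ge1$. Reflection of the line exchanges the two, so we only discuss $Y_+$.

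Define the index set
$$
J=\begin{cases}
\{j:v_j=1\}&\text{on $Y_+$, if $d=1$ and $v_{\max}=1$,}\\
\{j:v_j\ne0\}&\text{on $Y_+$, if $d=1$ and $v_{\max}\ge2$, and on $Y$, if $d\ge2$.}
\end{cases}
$$
We call a point good if the germs $\eta_j$, $j\in J$, are linearly independent there. This does not depend on the normalization of $\ell$. The other points are the common zeros of all maximal minors formed from Taylor coefficients of these germs, and the minors are locally holomorphic on $Y$. Therefore good points are dense in any component which contains one.

To construct a good point we choose a vector $u$ and relabel two coin states as $1$ and $2$. For $d\ge2$ we take $u\cdot v_1>0$, with $u\cdot v_1>u\cdot v_j$ whenever $v_j\ne v_1$, and $v_2$ linearly independent of $v_1$. For $d=1$ we take $u=1$ and $v_1=v_{\max}$. In that case $v_2$ is a step not divisible by $v_{\max}$ if $v_{\max}\ge2$, and any step $v_2\le0$ if $v_{\max}=1$.

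Let $B$ have all entries of its first two rows equal to one, diagonal entries $B_{jj}=\beta_j\in[0,\frac12]$ for $j\ge3$, and zeros elsewhere. Put $\beta_1=\beta_2=0$. For $x=e^{\tau u}$ with $\tau>0$, the eigenvalues of $D(x)B$ are $\lambda=x^{v_1}+x^{v_2}$, zero, and $\beta_jx^{v_j}$ for $j\ge3$. The first is simple and tends to infinity with $\tau$. Hence $(B/\lambda,x)\in Y$ for all $\tau$ above some $\tau_0$ independent of the $\beta_j$. The left eigenvector is
$$
\ell_j=\frac1{1-\beta_jp_j},\qquad p_j=\frac{x^{v_j}}{\lambda}<1 .
$$

We now apply a Doob transform. The numbers $\ell_ix^{v_i}B_{ij}/(\lambda\ell_j)$ sum to one over $i$, so they are probabilities for the step $j$ to be followed by the step $i$. Along a returning path the factors telescope, and the probability of return after a first step $j$ equals $\sum_i\ell_ib_{ij}/(\ell_jx^{v_j})$. By (\ref{eta}), $\eta_j/(\ell_jx^{v_j})$ is the probability of never returning. This classical walker repeats its first step a geometrically distributed number of times, with ratio $\beta_jp_j$. Afterwards it makes independent steps $v_1,v_2$ with probabilities $p_1,p_2$. Let $e(y)$ be the probability that the latter walk, started at $y$, never visits the origin. Then
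\begin{equation}
\label{etaj}
\eta_j=\lambda\sum_{n\ge1}\beta_j^{\,n-1}p_j^{\,n}\,e(nv_j),\qquad j\in J .
\end{equation}

For each large $\tau$ the numbers $e(nv_j)$ in (\ref{etaj}) are bounded away from zero. If $d\ge2$, a walk from $y\ne0$ can be at the origin at only one time, and its previous position then determines the last step. Thus $e(y)\ge\min(p_1,p_2)$, and moreover $e(v_1)=1$.

If $d=1$, we increase $\tau_0$ so that the mean step is positive. For $y>0$, $e(y)$ is at least the probability of never going below the starting point. This probability is positive and nondecreasing in $\tau$. Negative $y$ are needed only when $v_1\ge2$. The walk then enters $\{-v_1,\dots,-1\}$ almost surely before reaching a nonnegative site. From $y>-v_1$ in this set, one step $v_1$ jumps over the origin. From $-v_1$, one step $v_2$ followed by steps $v_1$ does so. This gives a lower bound independent of $y$.

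We can now make the functions (\ref{etaj}) linearly independent on $\tau>\tau_0$. We have $\eta_1>0$. If $2\in J$, the ratio $\eta_2/\eta_1=x^{v_2-v_1}e(v_2)/e(v_1)$ is positive and tends to zero as $\tau\to\infty$, so it is not constant. Each further $\eta_j$ depends only on its own parameter $\beta_j$, and we choose these one at a time.

Suppose that for every $\beta_j$ the function $\eta_j$ lies in the span of the $r$ functions already chosen. Since $1/p_j=x^{v_1-v_j}+x^{v_2-v_j}$ is not constant, there are points $\tau_1,\dots,\tau_{r+1}$ with different values of $p_j$. Some nontrivial combination of evaluations at these points, with coefficients $\gamma_i$, annihilates the span. Comparing powers of $\beta_j$ in (\ref{etaj}) gives
$$
\sum_i\gamma_i\,\bigl[\lambda\,p_j^{\,n}\,e(nv_j)\bigr]_{\tau=\tau_i}=0\qquad\text{for all }n\ge1 .
$$
This is impossible, since the nonzero term with the largest $p_j$ dominates as $n\to\infty$. So a suitable $\beta_j$ exists. The functions $\eta_j$ are analytic in $\tau$, hence their germs are independent too, and we have found a good point.

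Next we return to unitary coins. Call $C\in U(N)$ exceptional if some point $(zC,x)\in Y$ is not good. All triples $(C,x,1/z)$ with $(zC,x)\in Y$ are covered by countably many charts of the following kind. A chart is a product $O\times V$ of connected open sets in $GL_N(\C)$ and $(\C\setminus\{0\})^d$, with a holomorphic simple eigenvalue $\lambda(C,x)$ of $D(x)C$ satisfying $|\lambda|>\|C\|$, and a holomorphic left eigenvector.

An exceptional coin lies, for some chart, in the set $Z\subset O$ of matrices for which the functions $\eta_j(C,\cdot)$, $j\in J$, are dependent on $V$. The set $Z$ is analytic. The image of the chart under $(C,x)\mapsto(C/\lambda,x)$ is open in $Y$, since a point $(A,x)$ near $(C_0/\lambda_0,x_0)$ is the image of $(\lambda_0A,x)$. It thus contains a good point, and $Z\ne O$. As $U(N)$ is a real form of $GL_N(\C)$, a nonzero holomorphic function on $O$ vanishes only on a Haar null subset of $U(N)\cap O$. Hence the exceptional coins form a null set.

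Take a coin which is not exceptional, has simple eigenvalues, and for which ${\rm tr}\,U(x)$ is not constant. Almost every coin qualifies. All bands are then simple and at least one is dispersive. For $d\ge2$, relation (\ref{relation}) immediately shows that a recurrent state has $C\psi\in\Hc_0$.

Let $d=1$. Near a point with $\omega'>0$ the inequality $|\lambda(x)|>1$ is equivalent to $|x|>1$, so (\ref{relation}) is a relation on $Y_+$. If $v_{\max}\ge2$, it again forces $C\psi\in\Hc_0$. If $v_{\max}=1$ and $C\psi\in\Hc_0\oplus\Hc_-$, the monitored walker never reaches a positive site. The series $\Psi$ then converges for $|x|\ge1$, equation (\ref{source}) holds there, and multiplying it by $E(x)$ gives (\ref{criterion}). Thus $\eta_j=0$ for $j\notin J$, and (\ref{relation}) is equivalent to $C\psi\in\Hc_0\oplus\Hc_-$. Points with $\omega'<0$ impose the mirror conditions. If both signs of $\omega'$ occur, the two conditions together leave only $C\psi\in\Hc_0$.

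This proves our second result. \emph{For any steps generating $\Z^d$ and Haar-almost every coin,}
\begin{equation}
\label{generic}
\Rc=C^{-1}\Hc_0 ,
\end{equation}
\emph{unless $d=1$ and, possibly after reflecting the line, $v_{\max}=1$ and $\omega'\ge0$ on all bands. In that case}
\begin{equation}
\label{drift}
\Rc=C^{-1}(\Hc_0\oplus\Hc_-).
\end{equation}

It remains to see when all velocities can be nonnegative. From $\det U(x)=x^{\sum_jv_j}\det C$, they add up to $\sum_jv_j$. If this sum is not positive, nonnegative velocities force all bands to be flat. Then ${\rm tr}\,U(x)$ is constant, which happens only on a null set of coins. If the sum is positive, let $C$ permute the coin states cyclically. The eigenvalues are the $N$-th roots of $x^{\sum_jv_j}$, so they are simple and have velocity $\sum_jv_j/N>0$. By compactness of the circle, the velocities remain positive for all nearby coins. Therefore \emph{nontrivial recurrent states exist for a set of coins of positive measure if and only if $d=1$ and, up to reflection,}
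\begin{equation}
\label{steps}
\max_jv_j=1,\qquad \min_jv_j<0,\qquad \sum_jv_j>0 .
\end{equation}

The smallest example has the steps $1,1,-1$ and no resting state. Our verification of (\ref{criterion}) for $C\psi\in\Hc_-$ did not use genericity. Hence, for every coin close to the cyclic permutation, the state which first moves to the left returns with certainty. On the other hand, (\ref{steps}) cannot hold if the steps are pairwise distinct.

\section{Recurrent states of nearest-neighbour and Wigner walks}
\label{sec5}

Grover and Wigner coins could lie in the null set left out above, so we treat them by a separate argument. We put
$$
F(x,z)=\det(I-zU(x)),\qquad K(x,z)={\rm adj}(I-zU(x))\,\phi(z),
$$
where adj is the adjugate matrix. Both are Laurent polynomials in $x$, with coefficients bounded and holomorphic for $|z|<1$. By (\ref{source}), $\Psi=K/F$.

On a band, at $z=1/\lambda$, the adjugate is a scalar multiple of $E$. For a recurrent state, (\ref{escape}) thus gives $K=0$ almost everywhere on the dispersive bands. Along a line with fixed $x'=(x_2,\dots,x_d)$ the eigenvalues can be chosen analytic in $k_1$ \cite{kato}, so they map null sets to null sets. Flat bands affect only finitely many $z$. By Fubini's theorem, a recurrent state therefore satisfies, for almost every $x'\in\T^{d-1}$ and almost every $z\in\T$,
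\begin{equation}
\label{zeros}
K(x_1,x',z)=0\qquad\text{whenever }|x_1|=1\text{ and }F(x_1,x',z)=0 .
\end{equation}

Consider first a nearest-neighbour walk on $\Z^d$. It has one coin state for each of the steps $\pm e_1,\dots,\pm e_d$, any number of resting states, and an arbitrary unitary coin. We call the $i$-th axis open if $F$ depends on $x_i$. Let $\psi$ be recurrent and let the first axis be open. We write
$$
F=F_-x_1^{-1}+F_0+F_+x_1,\qquad K=K_-x_1^{-1}+K_0+K_+x_1 .
$$
For $x\in\T^d$ and $|z|=1$, unitarity and $\det D=1$ give $\overline F=(-z)^{-N}\,\overline{\det C}\,F$. Hence $|F_+|=|F_-|$ there, and neither coefficient vanishes identically.

Fix $x'$ for which (\ref{zeros}) holds and $F_\pm$ are nonzero polynomials in $z$. Some eigenvalue varies with $k_1$, so $F$ has a root $x_1$ of modulus one for all $z$ in an arc. The product of the two roots is $F_-/F_+$, so the second root has modulus one as well. The roots are distinct for all but finitely many $z$, since the polynomial $F_0^2-4F_+F_-$ equals one at $z=0$. By (\ref{zeros}), $K$ vanishes at both roots, which means that
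$$
F_+K=K_+F
$$
for almost every $z$ in the arc. Boundary uniqueness extends this identity to the disc. Thus $\Psi=K_+/F_+$ does not depend on $x_1$ for almost every $x'$, and by continuity for all $x'$. In other words, the monitored walker never leaves the hyperplane $y_1=0$.

Conversely, suppose that $\Psi$ is independent of the variables of all open axes. Since $F$ is independent of the other variables, $\Psi=K/F$ is a Laurent polynomial in $x$. Then (\ref{source}) holds for complex $x$ and implies (\ref{criterion}).

We have obtained our third result. \emph{For a nearest-neighbour walk on $\Z^d$ with any coin, $\psi$ is recurrent if and only if all the vectors $\tilde U^n\psi$ are supported on sites with $y_i=0$ for every open axis $i$. If all axes are open, then $\Rc=C^{-1}\Hc_0$.} For the last statement, note that $\tilde U\psi$ is then supported at the origin and so vanishes.

The coefficient of $zx_i$ in $F$ is $-C_{jj}$, where $v_j=e_i$. All axes are therefore open if these diagonal entries are nonzero. This covers the Fourier coin and, for $N\ge3$, the Grover coin $C_{ij}=2/N-\delta_{ij}$. It also covers their flip-flop versions, in which the reversal of direction is absorbed into the coin. In particular, the Grover walk has no recurrent state in any dimension $d\ge2$, and its version with one resting state has exactly one.

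We finally turn to Wigner walks \cite{miyazaki}. The coin represents a matrix $W\in SU(2)$ with spin $s\ge\frac12$, and the steps are $2s,2s-2,\dots,-2s$. Write $W_{11}=\rho e^{i\alpha}$ with $\rho\ge0$. If $\rho=0$, the coin reverses each step and every state returns within two steps. Let $\rho>0$. The matrix $U(x)$ represents ${\rm diag}(x,x^{-1})\,W$. Its eigenvalues are therefore $w^v$, where $v$ runs over the steps and
\begin{equation}
\label{wigner}
w+w^{-1}=\rho\,\bigl(e^{i\alpha}x+e^{-i\alpha}x^{-1}\bigr).
\end{equation}
For $|w|>1$ the left-hand side is injective and avoids $[-2,2]$. Hence (\ref{wigner}) has two injective holomorphic solutions $x_\pm(w)$, with $|x_+|>1>|x_-|$. They extend continuously to the arcs $|w|=1$, $|{\rm Re}\,w|<\rho$, where they have modulus one.

Let $\psi$ be recurrent and let $v$ be a positive step. We have $F(x_\pm(w),w^{-v})=0$. The functions $K(x_\pm(w),w^{-v})$ are holomorphic for $|w|>1$ and bounded near the arcs. Their boundary values there vanish almost everywhere by (\ref{zeros}), so they vanish identically.

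Now fix $0<|z|<1$ and let $L$ be the sum of the positive steps. The equations $w^v=1/z$, one for each positive step, have $L$ distinct solutions in total, because different $v$ give different $|w|$. This produces $2L$ distinct common zeros $x_\pm(w)$ of $F$ and $K$. Each row of $I-zU(x)$ enters a minor at most once, so $F$ and $K$ contain only powers of $x$ between $-L$ and $L$. Also, $F$ is not identically zero. It follows that $K$ is proportional to $F$. Thus $\Psi$ does not depend on $x$, and $\tilde U\psi=0$.

This is our last result. \emph{Every Wigner walk with $W_{11}\ne0$ has $\Rc=C^{-1}\Hc_0$. It has no recurrent state for half-integer spin, and exactly one, up to a phase, for integer spin.}

\section{Conclusions}
\label{sec6}

The structure found in \cite{stefanak} for one family of coins holds on the whole of $U(3)$. The Polya number depends on the initial state only through the probability of resting in the first step, and on the coin only through the elementary integral (\ref{Q}). Certain return without a resting state is possible, and it can be stable under all small changes of the coin. Such stability requires a walk on a line whose steps satisfy (\ref{steps}). The Grover walks in two and more dimensions, and the propagating Wigner walks with half-integer spin, have no recurrent state at all.

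For general steps, the classification (\ref{generic})--(\ref{drift}) leaves out a null set of coins. Some exclusion is necessary, as a coin which reverses every step shows, but we have analysed these coins only for the models of Section~\ref{sec5}. It also remains open whether the cancellation behind (\ref{Q}) has an analogue for longer steps, which could give the Polya numbers of Wigner walks explicitly.

\end{document}
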